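\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\qf}[1]{\langle #1\rangle}
\newcommand{\Flex}{\mathrm{Flex}}
\newcommand{\Bit}{\mathrm{Bit}}
\newcommand{\Cont}{\mathrm{Cont}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\hess}{hess}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\spe}{sp}

\newtheorem{theo}{Theorem}[section]
\newtheorem*{theom}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theo]{Example}
\newenvironment{expl}{\begin{example}}{\hfill$\lozenge$\end{example}}

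\begin{document}

\title{On Klein's formula and the count of bitangents in the Witt ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We lift Klein's formula from the real numbers to the Witt ring of any field of characteristic zero, for plane curves with arbitrary singularities. We also prove that the quadratic count of bitangents of a smooth plane curve of even degree is, up to an explicit integer, the exterior square of the pairing on its Jacobian ring. This enriches the signed count of Blomme-Brugall\'e-Garay \cite{BBG} and answers a question of Blomme \cite{Blo}.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $k$ be a field of characteristic different from $2$, and let $W(k)$ be its Witt ring. The class of the form $ax^2$ is denoted by $\qf{a}$, and an integer $n$ stands for $n\qf{1}$. A finite \'etale $k$-scheme $X$ has a \textit{trace form} $q_X\in W(k)$, the class of $a\mapsto\Tr(a^2)$. Over $\RR$, it is the number of real points of $X$. In this paper, a \textit{curve} is a reduced curve $C\subset\PP^2_k$ containing no line over $\overline{k}$. Its degree is $d$, and the degree of the dual curve $C^\vee$ is $d^\vee$.

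In 1876, Klein \cite{Klein} found that a generic real curve with $i$ real flexes and $t_0$ real bitangents with non-real contact points satisfies
$$i+2t_0=d(d-2).$$
Schuh \cite{Schuh} extended this relation to all real curves, and modern proofs were given by Viro \cite{Viro} and Wall \cite{Wall96}. In its general form it says that $d-\sum_P(m_P-b_P)$ takes the same value on $C$ and on $C^\vee$. Here $P$ runs over the real singular points, $m_P$ is the multiplicity and $b_P$ is the number of real branches.

Our first result is a version of this statement over other fields. To a singular point $P$ we attach a class $\nu_P\in W(k(P))$, given by an explicit formula in terms of the Puiseux exponents and the Galois action on the branches (see Section \ref{sec-klein}). For instance:
\begin{itemize}[label=$\circ$]
\item for a node whose branches are defined over $k(P)(\sqrt{\delta})$, we have $\nu_P=\qf{2,-2\delta}$;
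\item for an ordinary cusp, we have $\nu_P=\qf{3}$;
\item for any real point of a real curve, we have $\nu_P=m_P-b_P$.
\end{itemize}
We set $\nu(C)=\sum_P\Tr_{k(P)/k}\nu_P$.

\begin{theom}[\ref{theo-klein}]
For any curve $C$ over a field $k$ of characteristic $0$, we have
$$d-\nu(C)=d^\vee-\nu(C^\vee)\quad\text{in }W(k).$$
\end{theom}

For a generic smooth curve, this is a linear relation between the trace forms of the flexes, of the bitangents and of their contact points:
$$\qf{3}q_{\Flex}+2q_{\Bit}-q_{\Cont}=d(d-2).$$
The latter remains true in characteristic at least $5$, and it already has consequences over finite fields.

Bitangents with real contact points are invisible in Klein's formula, and two ways of counting them with signs are known. The first is the sign of Fabricius-Bjerre \cite{FB}, studied in $\RR P^2$ by Blomme \cite{Blo} and enriched for quartics by Larson-Vogt \cite{LV}. It requires a line at infinity, and the total depends on that line. The second, due to Blomme-Brugall\'e-Garay \cite{BBG}, requires an even degree and no choice. For a curve with $p$ even and $n$ odd ovals, its total is
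$$2(p-n)(p-n-1)+\frac{d(d-2)}{2}.$$
The introduction of \cite{Blo} asks for a quadratic enrichment of this second count. The difficulty is that the total varies with the curve, so that one has to find what replaces the ovals over an arbitrary field.

The replacement is the Jacobian ring. Let $F$ be an equation of a smooth curve of even degree $d$, not divisible by the characteristic. The graded ring $k[x,y,z]/(F_x,F_y,F_z)$ is one-dimensional in its top degree $3d-6$. Multiplication thus gives a non-degenerate form $\mu(F)$ on the part of degree $\frac{3d-6}{2}$. It is defined up to a scalar, so its exterior square $\lambda^2\mu(F)$ is well-defined. On a bitangent $L$, write $F|_L=Q^2R$ with $Q$ quadratic. We call the bitangent \textit{simple} if the resultant $\Res(Q,R)$ is non-zero.

\begin{theom}[\ref{theo-bitangents}]
Let $F$ define a smooth curve of even degree $d\geqslant 4$ with simple bitangents, over a field $k$ whose characteristic does not divide $d$. Then
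$$\sum_L\Tr_{k(L)/k}\qf{\Res(Q,R)}=\lambda^2\mu(F)+\frac{7d(d-2)}{8}\quad\text{in }W(k).$$
\end{theom}

The case $k=\RR$ is the formula of \cite{BBG}. As the ranks are known, both theorems for smooth curves can equally be read in the Grothendieck-Witt ring.

Several earlier works are close to Theorem \ref{theo-bitangents}. The weight $\qf{\Res(Q,R)}$ is Levine's quadratic Welschinger weight \cite{Lev} for the preimage of $L$ in the double plane $w^2=F$. For $d=6$ this is a K3 surface, and arithmetic counts of rational curves on such surfaces were studied by Pajwani-P\'al \cite{PP}. Bayer-Fluckiger and Serre \cite{BS} expressed the trace form of the $27$ lines on a cubic surface through an exterior square, and our case $d=4$ is the analogous formula for the $28$ bitangents. Finally, \cite{BBG} suggests approaching the problem through quadratic Euler characteristics, which Levine, Pepin Lehalleur and Srinivas \cite{LPS} related to Jacobian rings.

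Our proofs do not use Euler characteristics. The proof of Theorem \ref{theo-klein} borrows the idea of \cite{FB,Blo} of adding up the jumps of a function, with residues of quadratic forms in the role of the jumps. For Theorem \ref{theo-bitangents}, we compute residues on the space of all equations over $\ZZ$. We do not treat singular curves in positive characteristic, nor the count relative to a line at infinity.

\section{Classical facts on residues}
\label{sec-classical}

If $X$ is a finite \'etale $k$-scheme with a class $\alpha_P\in W(k(P))$ at each point, we write $\Tr_X\alpha=\sum_P\Tr_{k(P)/k}\alpha_P$. We often use that $\qf{2,2}=2$. If $H$ is the hyperbolic plane, then $\lambda^2(q\perp H)=\lambda^2q-1$ in $W(k)$. Hence the exterior squares of two Witt equivalent forms differ by an integer.

A discrete valuation ring with a uniformizer $t$ has a (second) \textit{residue} map $\partial$. For a unit $u$, it sends $\qf{u}$ to $0$ and $\qf{ut}$ to $\qf{\overline{u}}$. It vanishes on unimodular forms, also in residue characteristic $2$ \cite[Chapter IV]{MH}. If $\kappa$ has characteristic $0$, each class in $W(\kappa(\!(t)\!))$ is uniquely written
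$$\alpha=\spe(\alpha)+\qf{t}\partial(\alpha),\qquad \spe(\alpha),\partial(\alpha)\in W(\kappa).$$
Both maps commute with traces of unramified extensions. An extension of $\kappa(\!(t)\!)$ with residue field $\kappa'$ and ramification index $e$ is obtained from $\kappa'(\!(t)\!)$ by adjoining $s$ with $s^e\in\kappa'^\times t$. Using the basis $1,s,\dots,s^{e-1}$, we see that its trace form $q$ satisfies
\begin{equation}\label{eq-ramified}
\spe(q)=\qf{e}\Tr_{\kappa'/\kappa}\qf{1},\qquad\text{and}\qquad\partial(q)=0\ \text{ if $e$ is odd}.
\end{equation}

We use the following four results.
\begin{itemize}[label=$\circ$]
\item \textit{Reciprocity} \cite{GHKS}. Let $k$ have characteristic $0$ and let $\xi\in W(k(x))$. For a closed point $a\in\Aff^1_k$, let $\partial_a$ be the residue of $k(a)(\!(x-a)\!)$ for the uniformizer $x-a$. Let $\partial_\infty$ be the residue for the uniformizer $1/x$. Then
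$$\sum_a\Tr_{k(a)/k}\partial_a\xi=\partial_\infty\xi.$$
\item \textit{Constancy} \cite[Theorem 5.3]{Mil}, \cite[Chapter IV]{MH}. A class in $W(\QQ(a_1,\dots,a_N))$ having no residue along any prime divisor of $\Aff^N_\QQ$ comes from $W(\QQ)$. A class in $W(\QQ)$ having no residue at any prime number is an integer.
\item \textit{Specialization}. If two unimodular forms over a regular local ring containing $\frac12$ are Witt equivalent over the fraction field, they are so over the residue field. For a discrete valuation ring this follows from the existence of the first residue map. The general case follows by induction on the dimension.
\item \textit{Duality} (Tate \cite[Appendix]{MR}, Scheja-Storch \cite{SS}). Let $B=\OO[x_1,\dots,x_n]/(g_1,\dots,g_n)$ be finite and flat over a noetherian ring $\OO$, and let $J$ be the Jacobian determinant of the $g_i$. There is a linear form $\eta:B\to\OO$, compatible with base change, such that $(a,b)\mapsto\eta(ab)$ is unimodular and $\Tr(b)=\eta(Jb)$. In particular, if $\OO$ is a discrete valuation ring and $B$ is generically \'etale, then $\Tr\qf{uJ}$ comes from a unimodular form for every unit $u\in B$.
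\end{itemize}
For a separable polynomial $g\in k[z]$ with leading coefficient $c$, the matrix of the form $\Tr(ab/g')$ in the monomial basis vanishes above the antidiagonal, and its antidiagonal entries are $1/c$. Therefore
\begin{equation}\label{eq-euler}
\Tr_{\{g=0\}}\qf{g'}=\qf{c}\qquad\text{if $\deg g$ is odd}.
\end{equation}

We end with a computation on pairs. To a quadratic \'etale algebra of discriminant $\delta$, whose trace form is $\qf{2,2\delta}$, we attach the class
$$\theta=2-\qf{2,2\delta}=\qf{2,-2\delta}.$$
It vanishes if the algebra is split. As it is a multiple of the norm form, we have $\qf{u}\theta=\theta$ whenever $u$ is a norm. For a finite \'etale scheme $X$, let $X^{(2)}$ be the scheme of unordered pairs of distinct points of $X$. The double cover by ordered pairs gives a class $\theta$ at each point of $X^{(2)}$.

\begin{lem}\label{lem-pairs}
If $X$ has degree $n$, then $\Tr_{X^{(2)}}\theta=n-q_X$.
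\end{lem}

\begin{proof}
Let $A$ be the algebra of $X$, and set $q=q_X$ and $q'=q_{X^{(2)}}$. The scheme of ordered pairs of distinct points has trace form $q^2-q$, so the left-hand side is $2q'-q^2+q$.

We restrict the trace form of $A\otimes A$ to the symmetric tensors. Seeing these as the functions on $X\sqcup X^{(2)}$, we find $q+\qf{2}q'$. Using an orthogonal basis of $A$ instead, we find $n+\qf{2}\lambda^2q$. We multiply by $2$ and use $q^2=n+2\lambda^2q$ to get $2q+2q'=n+q^2$. The lemma follows.
\end{proof}

\section{A quadratic Klein formula}
\label{sec-klein}

In this section, the characteristic is $0$. We first define the local terms.

Consider a germ of a reduced curve at the origin of $\Aff^2_\kappa$, not containing the axis $x=0$. Let $Y$ be the finite set of its Puiseux expansions $y(x)$, with coefficients in $\overline{\kappa}$. For a rational number $r>0$, the \textit{$r$-truncation} of an expansion is the sum of its terms of exponent less than $r$. The substitutions $x^{1/N}\mapsto\zeta x^{1/N}$, with $\zeta^N=1$, permute the $r$-truncations. Let $X_r$ be the set of orbits. An orbit $w\in X_r$ carries two integers:
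\begin{itemize}[label=$\circ$]
\item its cardinality $e_w$, which is the least common denominator of the exponents of its elements;
\item the number $n_w$ of elements of $Y$ whose $r$-truncation is a given element of $w$.
\end{itemize}
The Galois group of $\kappa$ acts on $X_r$ and preserves these integers, so that $X_r$ is a finite \'etale $\kappa$-scheme. We set
$$T(r)=\Tr_{X_r}\big(n_w\qf{e_w}\big)\qquad\text{and}\qquad\nu(Y)=\sum_{r>0}\qf{r}\big(T(r)-T(r^+)\big)\in W(\kappa),$$
where $T(r^+)$ is the value of $T$ slightly to the right of $r$. The sum is finite.

If $P$ is a singular point of a curve, we take $\kappa=k(P)$ and coordinates centered at $P$ in which $x=0$ is not tangent to the curve. We then set $\nu_P=\nu(Y)$. This does not depend on the coordinates. Indeed, $X_r$ is the set of branches modulo the relation of having exponent of contact at least $r$. The integer $e_w$ is the least common denominator of the characteristic exponents less than $r$, and $n_we_w$ is the total multiplicity of the branches in $w$. All of these are classical invariants of the germ \cite[Chapter 4]{Wall04}.

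\begin{expl}
At a node, $T$ only jumps at $r=1$, from $2$ to the trace form of the two branches. Hence $\nu_P=\theta$.

For the germ $y^a=cx^b$ with $a$ and $b$ coprime, $T$ only jumps at $r=b/a$, from $a$ to $\qf{a}$. Hence $\nu(Y)=\qf{ab}(a-\qf{a})$. We get $\qf{3}$ for an ordinary cusp, where $(a,b)=(2,3)$. We get $1$ for a smooth point with an ordinary vertical tangent, where $(a,b)=(2,1)$.

Over $\RR$, all the $\qf{r}$ and $\qf{e_w}$ are equal to $1$, and the sum telescopes to $m_P-b_P$.
\end{expl}

The class $\nu(Y)$ is a residue. To see this, we view $Y$ as a finite \'etale scheme over $\kappa(\!(x)\!)$. If $g$ is a function on $Y$, we write $\Delta g$ for the difference of its values at the two elements of a pair. The quotient of two such differences is a function on $Y^{(2)}$. Let $m=dy/dx$.

\begin{lem}\label{lem-local}
We have $\partial\Tr_{Y^{(2)}}\big(\qf{\Delta m/\Delta y}\theta\big)=\nu(Y)$.
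\end{lem}

\begin{proof}
Let $Z_r\subset Y^{(2)}$ be the set of pairs such that $\Delta y$ has order $r$. Note that $r>0$ for every pair. On $Z_r$, the logarithmic derivative $\Delta m/\Delta y$ is the product of $r/x$ by a unit congruent to $1$, and such a unit is a square. The contribution of $Z_r$ to the residue is therefore $\qf{r}\spe(\Tr_{Z_r}\theta)$.

Let $Y_r$ be the \'etale $\kappa(\!(x)\!)$-scheme of $r$-truncations. The pairs for which $\Delta y$ has order at least $r$ are the pairs contained in a fiber of $Y\to Y_r$. By Lemma \ref{lem-pairs} applied to these fibers,
$$\sum_{s\geqslant r}\Tr_{Z_s}\theta=\Tr_{Y_r}(n_w)-q_Y.$$
The closed points of $Y_r$ correspond to those of $X_r$. The one corresponding to $w$ is an extension of $\kappa(\!(x)\!)$ with residue field $\kappa(w)$ and ramification index $e_w$. By \eqref{eq-ramified}, we get $\spe(\Tr_{Y_r}(n_w))=T(r)$. Hence $\spe(\Tr_{Z_r}\theta)=T(r)-T(r^+)$, and we sum over $r$.
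\end{proof}

\begin{theo}\label{theo-klein}
For any curve $C$ over a field $k$ of characteristic $0$, we have
$$d-\nu(C)=d^\vee-\nu(C^\vee)\quad\text{in }W(k).$$
\end{theo}

\begin{proof}
Choose a general $k$-rational flag $o\in L_\infty$. Take affine coordinates $(x,y)$ on $\PP^2\setminus L_\infty$ such that the vertical lines are the lines through $o$. The line $y=mx-c$ has coordinates $(m,c)$ in the dual plane, and these are adapted in the same way to the dual flag. On the common normalization $\widetilde{C}$ of $C$ and $C^\vee$, we have the symmetric relations
$$y+c=mx,\qquad m=\frac{dy}{dx},\qquad x=\frac{dc}{dm}.$$

As the flag is general, $o\notin C$, and $L_\infty$ meets $C$ transversally along a scheme $I$ of degree $d$. Moreover, a vertical line is transverse to $C$ except at one point at most. Such a point is either a singular point at which the line is not tangent, or a smooth point of ordinary tangency. Let $V$ be the scheme of these tangency points. The same properties hold for $C^\vee$, and by biduality the roles of $I$ and $V$ are exchanged.

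We call a pair of geometric points of $\widetilde{C}$ \textit{special} if $x$ and $m$ are finite at both points and
$$\Delta x=\Delta m=0,\qquad\Delta y\neq 0.$$
For such a pair we have $\Delta c=-\Delta y$, so the notion is the same for $C$ and $C^\vee$. Special pairs lie in the open set $\Omega\subset\widetilde{C}\times\widetilde{C}$ where neither point is on the tangent at the other. We map an element of $\Omega$ to its chord together with the intersection point of its two tangents. The target is the space of non-incident pairs (line, point), which is homogeneous under $PGL_3$. Near a special pair, $\Delta x=\Delta m=0$ are equations for the conditions that the line contains $o$ and the point lies on $L_\infty$.

By Kleiman's theorem \cite{Kleiman}, for a general flag these conditions cut out a finite reduced subscheme of $\Omega$, which avoids any given curve in $\Omega$. Thus special pairs form a finite \'etale scheme $S$, and their points are smooth on both $C$ and $C^\vee$. The function $h=dm/dx$ takes non-zero values $h_1,h_2$ on a special pair, and reducedness means that $\Delta h\neq0$. We set
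$$\Sigma=\Tr_S\big(\qf{\Delta h/\Delta y}\theta\big).$$

Now let $Y$ be the generic fiber of $x:C\to\PP^1$, an \'etale $k(x)$-scheme of degree $d$. Near $x=\infty$, its points are series $y=\lambda x+O(1)$ with distinct slopes $\lambda$. In particular $\Delta m\neq 0$ on $Y^{(2)}$, and we can consider the class
$$\xi=\Tr_{Y^{(2)}}\big(\qf{\Delta m/\Delta y}\theta\big)\in W(k(x)).$$
Over $k(a)(\!(x-a)\!)$, we sort the pairs according to their limit points on the line $x=a$. The residues of $\xi$ are as follows.
\begin{itemize}[label=$\circ$]
\item Pairs whose two limits are the same point $P$. By Lemma \ref{lem-local}, they contribute $\nu_P$ if $P$ is singular, and $1$ if $P\in V$.
\item Pairs with distinct limits, one of which is singular or in $V$. The other limit is not of this kind, so the Galois group cannot exchange the two elements of the pair. Thus $\theta=0$, and there is no contribution.
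\item Pairs with distinct limits at which the line is transverse to $C$. They are defined over unramified extensions, and $\theta$ is unimodular. The function $\Delta m/\Delta y$ is a unit unless the limit is a special pair. In that case its leading term is $(\Delta h/\Delta y)(x-a)$. Over all $a$, these pairs contribute $\Sigma$.
\item At infinity, $\Delta m/\Delta y$ has leading term $1/x$ for all pairs. By Lemma \ref{lem-pairs}, $\partial_\infty\xi=d-q_I$.
\end{itemize}
Reciprocity gives $\nu(C)+q_V+\Sigma=d-q_I$, that is,
$$d-\nu(C)=q_I+q_V+\Sigma.$$

It remains to see that the right-hand side is the same for $C^\vee$. The schemes $I$ and $V$ are exchanged, $y$ is replaced by $c$, and $h$ is replaced by $1/h$. On a special pair,
$$\frac{\Delta(1/h)}{\Delta c}=\frac{1}{h_1h_2}\cdot\frac{\Delta h}{\Delta y}.$$
Since $h_1h_2$ is a norm, we have $\qf{h_1h_2}\theta=\theta$, and $\Sigma$ is unchanged.
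\end{proof}

\section{A quadratic count of bitangents}
\label{sec-bitangents}

From now on in this section, $F$ is a ternary form of even degree $d\geqslant4$, and $f(x,y)=F(x,y,1)$. A \textit{bitangent} of $F$ is a pair $(L,Z)$, where $L$ is a line and $Z=\{Q=0\}\subset L$ is a divisor of degree $2$ such that $F|_L=Q^2R$. We set $\rho=\Res(Q,R)$. Rescaling $Q$, rescaling $F$ or changing coordinates on $L$ multiplies $\rho$ by a square, because $d$ is even.

Let $\Aff$ be the affine space of all forms over $\ZZ$, and let $K$ be its function field. The \textit{generic form} is the tautological form over $K$. Singular forms make up a prime divisor of $\Aff$, the \textit{discriminant}, whose generic point has characteristic $0$. Let $\BB$ be the scheme of triples $(F,L,Z)$ such that $(L,Z)$ is a bitangent of $F$. It is proper over $\Aff$. It is also a vector bundle over the space of pairs $(L,Z)$, so it is integral, of the same dimension as $\Aff$.

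Consider the chart where $L$ is the line $y=mx+c$ and $Q=x^2+ux+v$. There, $\BB$ is defined by the four coefficients of the remainder of $f(x,mx+c)$ modulo $Q^2$. Along $\BB$, the derivatives of this remainder with respect to $c,m,v,u$ are
$$f_y,\qquad xf_y,\qquad -2QR,\qquad -2xQR\qquad\text{modulo }Q^2.$$
In the basis $1,x,Q,xQ$, they form a block triangular matrix. The Jacobian determinant is thus
\begin{equation}\label{eq-jacobian}
J=\pm4N(f_y)\rho,
\end{equation}
where $N$ is the norm from $Z$. Since $f$ and $f_x+mf_y$ vanish on $Z$, we have $N(f_y)\neq0$ exactly when the curve is smooth along $Z$.

Outside characteristic $2$, the map $\BB\to\Aff$ is therefore \'etale at the simple bitangents along whose divisor $Z$ the curve is smooth. Such points exist, so the map is dominant and generically \'etale, and the generic form has simple bitangents. For a smooth $F$ with simple bitangents, the fiber $\Bit$ of $\BB$ is finite \'etale, and we set
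$$\beta(F)=\Tr_{\Bit}\qf{\rho}.$$

\begin{lem}\label{lem-unramified}
Let $s$ be the generic point of a prime divisor of $\Aff$. The form $F_s$ has finitely many bitangents. Those for which $F_s$ is smooth along $Z$ do not contribute to the residue of $\beta\in W(K)$ at $s$. In particular, $\beta$ has no residue outside the discriminant.
\end{lem}

\begin{proof}
The preimage of the divisor is a proper closed subset of $\BB$. For dimension reasons, the fiber over $s$ is finite. Over the discrete valuation ring $\OO=\OO_{\Aff,s}$, the scheme $\BB$ is thus finite, and it is flat since it is integral and dominant. The residue field is infinite, so after a linear change of coordinates over $\OO$ this finite scheme is contained in the above chart.

Over the completion of $\OO$, its algebra is a product of local rings, one for each bitangent of $F_s$. By duality, $\Tr\qf{uJ}$ is unimodular on each factor, for any unit $u$ of that factor. If $N(f_y)$ is a unit, \eqref{eq-jacobian} allows us to choose $u$ such that $uJ=4\rho$.
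\end{proof}

We now need two expressions for $\mu(F)$. In characteristic $0$, we fix the scalar in its definition by using the linear form $\eta$ attached to $(F_x,F_y,F_z)$. This form vanishes in degrees below $3d-6$ and sends the Hessian of $F$ to $(d-1)^3$. The resulting class is invariant under linear changes of coordinates. The graded pieces other than the middle one form a hyperbolic space, so $\mu(F)$ is Witt equivalent to the pairing on the whole Jacobian ring. The rank of $\mu(F)$ is the middle coefficient of $(1+t+\dots+t^{d-2})^3$, namely $\frac{3d(d-2)}{4}+1$.

If a line has an ordinary tangency with the curve at $P$, the restriction of $F$ to this line is $\ell^2G$, where $\ell$ is linear and vanishes at $P$. The class $\qf{2G(P)}$ is well-defined, and it is the class of the second derivative of $F$ along the line. Let $o$ be a point outside the curve such that all tangencies of lines through $o$ are ordinary. We denote by $\tau_o(F)$ the trace of $\qf{2G(P)}$ over these tangency points.

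\begin{lem}\label{lem-mu}
Let $F$ be smooth, over a field of characteristic $0$.
\begin{enumerate}[label=(\roman*)]
\item If $f$ has $(d-1)^2$ non-degenerate critical points, and $\hess f$ denotes its Hessian determinant, then
$$\qf{d}\mu(F)=\Tr_{\{f_x=f_y=0\}}\qf{f\hess f}.$$
\item Whenever $\tau_o(F)$ is defined, we have $\qf{d}\mu(F)=\qf{F(o)}-\tau_o(F)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The gradient of $F$ is a finite flat map $\Aff^3\to\Aff^3$. Duality gives a unimodular form over the target. By Harder's theorem, its fibers at all rational points have the same class, see \cite{KW}. The fiber at the origin gives $\mu(F)$.

The preimage of $(0,0,1)$ consists of the points $z\cdot(P,1)$, where $P$ is a critical point of $f$ and $z$ is a root of $g(z)=d\,f(P)z^{d-1}-1$. By Euler's relation, the Hessian of $F$ at such a point is $z^{2(d-2)}g'(z)\hess f(P)$. By \eqref{eq-euler}, the trace over the roots of $g$ is $\qf{d\,f(P)\hess f(P)}$.

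(ii) By specialization, it is enough to treat the generic form, with $o=(0:1:0)$. We apply reciprocity to the trace of $\qf{ff_xf_{yy}}$ from the curve $f_y=0$ to the $x$-line. The contributions are the following.
\begin{itemize}[label=$\circ$]
\item Points where $ff_x\neq0$ give no residue, by duality.
\item Where $f=0$, the leading term of $f$ is $f_x\cdot(x-a)$. The residue is $\qf{f_{yy}}$, and the total is $\tau_o(F)$.
\item Where $f_x=0$, the leading term of $f_x$ is $(\hess f/f_{yy})(x-a)$. The residue is $\qf{f\hess f}$, and the total is $\qf{d}\mu(F)$ by (i).
\item At infinity, put $\varphi(\lambda)=F(1,\lambda,0)$. The branches are $y\sim\lambda x$ with $\varphi'(\lambda)=0$, and on them $ff_xf_{yy}\sim d\,\varphi(\lambda)^2\varphi''(\lambda)x^{3d-3}$. The polynomial $\varphi'$ has odd degree and leading coefficient $d\,F(o)$. By \eqref{eq-euler}, the residue is $\qf{F(o)}$.
\end{itemize}
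Hence $\tau_o(F)+\qf{d}\mu(F)=\qf{F(o)}$.
\end{proof}

\begin{lem}\label{lem-discriminant}
The classes $\beta$ and $\lambda^2\mu$ in $W(K)$ have the same residue along the discriminant.
\end{lem}

\begin{proof}
A general singular form has a single singular point, which is a node. For nearby forms, this node deforms to a non-degenerate critical point of $f$. We translate this point to the origin $o=(0:0:1)$ and take the critical value $t$ as a uniformizer. This identifies the completion of $K$ with $\kappa(\!(t)\!)$, in such a way that
$$f=t+f_0,\qquad f_0=\varphi_2+\varphi_3+\dots+\varphi_d,$$
where the $\varphi_i$ are general binary forms of degree $i$ over $\kappa$. Let $D$ be the determinant of the quadratic form $\varphi_2$.

The restriction of $f_0/x^2$ to a given line $y=mx$ is a general polynomial of degree $d-2$. So no condition of codimension $2$ on this polynomial is met in the pencil of lines through $o$. In particular, $\varphi_2$ and $\varphi_3$ are coprime. Also, if the line $y=m_0x$ is tangent to $f_0=0$ at a point $P\neq o$, then $P$ has a finite abscissa $a$ and
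$$f_0(x,m_0x)=x^2(x-a)^2R(x),\qquad R(0)R(a)\neq0.$$
Let $\tau_0\in W(\kappa)$ be the trace of $\qf{2R(a)}$ over these tangents.

We first compute $\partial\beta$. By Lemma \ref{lem-unramified}, only the bitangents of $f_0$ with $o\in Z$ contribute. They are the above lines, with $Z=o+P$. Fix one of them, with field of definition $\kappa'$, and consider the lines $y=mx+c$ near it. The restriction of $f$ to such a line has a non-degenerate critical point near $0$ and another near $a$. Locally, $\BB$ is defined by the vanishing of the two critical values, which are
$$t+c^2\left(\frac{D}{\varphi_2(1,m)}+O(c)\right)\qquad\text{and}\qquad t+f_y(P)\big(a(m-m_0)+c\big)+\cdots.$$
The second equation gives $m$ as a power series in $c$ and $t$. As $\varphi_2(1,m_0)=a^2R(0)$, the first one then defines the extension of $\kappa'(\!(t)\!)$ by a square root of $-DR(0)t$. On this extension, $\rho$ is a unit congruent to $R(0)R(a)$. Its trace is $\qf{2R(0)R(a),-2R(a)Dt}$, and summing over the tangents we get
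$$\partial\beta=-\qf{D}\tau_0.$$

Next, we apply Lemma \ref{lem-mu}(i). The critical points of $f$ do not depend on $t$, and $o$ is the only one at which $f_0$ vanishes. Thus
$$\qf{d}\mu=\chi_0+\qf{Dt}$$
for some form $\chi_0$ over $\kappa$. Up to an integer, $\lambda^2\mu$ is equal to $\lambda^2\chi_0+\qf{Dt}\chi_0$. Hence
$$\partial\lambda^2\mu=\qf{D}\chi_0.$$

It remains to show that $\chi_0=-\tau_0$. We use Lemma \ref{lem-mu}(ii) at the point $o$, where $F(o)=t$. The tangency points of the lines through $o$ are given by $f=xf_x+yf_y=0$, and are of two kinds.
\begin{itemize}[label=$\circ$]
\item Those which tend to a point $P\neq o$ are defined over unramified extensions. They contribute $\tau_0$ to $\tau_o(F)$.
\item The others lie on the two smooth branches at $o$ of the curve $2\varphi_2+3\varphi_3+\dots=0$. On each branch, $\varphi_3$ vanishes to order exactly $3$, and $t=-f_0\sim\varphi_3/2$. So the ramification index is $3$. The second derivative along the line is $2\varphi_2+6\varphi_3+\dots\sim3\varphi_3\sim6t$. By \eqref{eq-ramified}, these points contribute an element of $\qf{t}W(\kappa)$.
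\end{itemize}
Therefore $\tau_o(F)$ is defined, and $\spe(\tau_o(F))=\tau_0$. Applying $\spe$ to the equality $\qf{d}\mu=\qf{t}-\tau_o(F)$ yields $\chi_0=-\tau_0$.
\end{proof}

\begin{theo}\label{theo-bitangents}
Let $F$ define a smooth curve of even degree $d\geqslant 4$ with simple bitangents, over a field $k$ whose characteristic does not divide $d$. Then
$$\beta(F)=\lambda^2\mu(F)+\frac{7d(d-2)}{8}\quad\text{in }W(k).$$
\end{theo}

\begin{proof}
Both sides extend to unimodular forms over the local ring of $\Aff$ at the image of $F$. By specialization, we may assume that $F$ is the generic form.

Over $\QQ$, the form $\mu$ is unimodular outside the discriminant. By Lemmas \ref{lem-unramified} and \ref{lem-discriminant}, the class $\gamma=\beta-\lambda^2\mu$ has no residue on $\Aff_\QQ$. By constancy, $\gamma\in W(\QQ)$.

We show that $\gamma$ is an integer. Let $p$ be any prime number, possibly $2$, and let $\OO$ be the local ring of $\Aff$ along the divisor $p=0$. By Lemma \ref{lem-unramified}, $\beta$ has no residue there. Take $o=(0:1:0)$, so that $F(o)$ is a unit. The generic curve in characteristic $p$ is smooth and transverse to $z=0$, and $F_y\neq0$. So the algebra $\OO[x,y]/(f,f_y)$ is finite and flat, and $f_x$ is a unit in it. Its Jacobian determinant is $f_xf_{yy}$. By duality, $\tau_o(F)=\Tr\qf{f_{yy}}$ is unimodular.

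By Lemma \ref{lem-mu}(ii), $\lambda^2\mu=\lambda^2(\qf{d}\mu)$ now differs by an integer from the exterior square of a unimodular form. Thus $\gamma$ has no residue along $p=0$. The residue field of $\OO$ is purely transcendental over $\FF_p$, so $W(\FF_p)$ injects in its Witt ring. Hence $\gamma\in W(\QQ)$ has no residue at $p$. As this holds for all $p$, the class $\gamma$ is an integer.

To compute it, we embed $K$ in $\RR$ so that $F$ is positive definite. The curve has no real point, so $\tau_o(F)$ has signature $0$ and $\mu$ has signature $1$. The signature of $\lambda^2\mu$ is then
$$\frac{1-\operatorname{rank}\mu}{2}=-\frac{3d(d-2)}{8}.$$
Every real bitangent has two conjugate contact points, so that $\rho>0$. By Theorem \ref{theo-klein}, there are $\frac{d(d-2)}{2}$ such bitangents. We conclude that $\gamma=\frac{d(d-2)}{2}+\frac{3d(d-2)}{8}=\frac{7d(d-2)}{8}$.
\end{proof}

\section{Applications to smooth curves}

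We call a smooth curve of degree $d\geqslant3$ \textit{ordinary} if the multiple intersection points with any line consist of at most one double point, two double points or one triple point. Let $\Flex$, $\Bit$ and $\Cont$ be the schemes of its flexes, of its bitangents and of their contact points. They have degrees $3d(d-2)$, $b$ and $2b$, where $b=\frac12d(d-2)(d^2-9)$.

\begin{prop}\label{prop-smooth}
For an ordinary curve over a field $k$ of characteristic different from $2$ and $3$, we have
$$\qf{3}q_{\Flex}+2q_{\Bit}-q_{\Cont}=d(d-2)\quad\text{in }W(k).$$
In particular, $\disc(\Flex)\cdot\disc(\Cont)=(-3)^d$ modulo squares.
\end{prop}

\begin{proof}
In characteristic $0$, the dual curve has degree $d(d-1)$. It has a cusp for each flex, and a node for each bitangent, whose branches are the contact points. The identity is then Theorem \ref{theo-klein}.

In positive characteristic, we specialize from the generic form, which requires the three schemes to be \'etale. For $\Bit$, and hence for $\Cont$, this follows from \eqref{eq-jacobian}, which holds for any parity of $d$. At a flex, write $f(x,mx+c)=(x-a)^3R(x)$. The first three Taylor coefficients at $a$ have Jacobian determinant $\pm3f_y^2R(a)\neq0$ with respect to $(c,m,a)$.

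Finally, comparing ranks gives an isometry between $\qf{3}q_{\Flex}\perp2q_{\Bit}$ and $q_{\Cont}\perp d(d-2)\qf{1,1,-1}$. We take determinants.
\end{proof}

\begin{expl}
Over a finite field $\FF_q$ with $q$ prime to $6$, an \'etale scheme has a square discriminant exactly when its degree and its number of closed points have the same parity. So for an ordinary curve, the total number of closed points of $\Flex$ and $\Cont$ is odd if and only if $d$ is odd and $q\equiv1\pmod 3$.
\end{expl}

\begin{expl}
In low degree, the formulas only involve trace forms.
\begin{itemize}[label=$\triangleright$]
\item A smooth cubic has no bitangent. By Proposition \ref{prop-smooth}, the trace form of its nine flexes is always $\qf{3,3,3}\perp3H$.
\item For a smooth quartic, $R$ is a constant and $\rho=R^2$, so all bitangents are simple and have weight $\qf{1}$. The form $\mu(F)$ has rank $7$. Since $28=21+7$, Theorem \ref{theo-bitangents} gives an isometry
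$$q_{\Bit}\simeq\lambda^2\mu(F)\perp7\qf{1}$$
for every smooth quartic in characteristic different from $2$.
\end{itemize}
For $F=x^4+y^4+z^4$ over $\QQ$, the form $\mu(F)$ is similar to $\qf{1}\perp3H$, and the formula predicts $q_{\Bit}=4$ in $W(\QQ)$. Indeed, the algebra of bitangents is $\QQ^4\times\QQ(i)^6\times\QQ(\zeta_8)^3$, and the last two fields have hyperbolic trace forms.
\end{expl}

\begin{expl}
Let $k=\RR$ and let $d$ be even. The sign of $\rho$ is positive if the contact points are conjugate. Otherwise, it is the product of the signs of $F|_L$ near the two contact points. This is the sign of \cite{BBG}.

By the theorem of Eisenbud-Levine and Khimshiashvili \cite{EL,Khi}, the signature of $\mu(F)$ is the local degree of the gradient of $F$. For a curve with $p$ even and $n$ odd ovals, this degree is
$$s=1-\chi\big(\{F\leqslant0\}\cap S^2\big)=\pm\big(2(p-n)-1\big).$$
Taking signatures in Theorem \ref{theo-bitangents}, we find that the signed count is
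$$\frac{s^2-1}{2}-\frac{3d(d-2)}{8}+\frac{7d(d-2)}{8}=2(p-n)(p-n-1)+\frac{d(d-2)}{2},$$
as in \cite{BBG}.
\end{expl}

\begin{thebibliography}{GHKS70}

\bibitem[BBG24]{BBG}
T.~Blomme, E.~Brugall\'e and C.~Garay.
Bitangents of real algebraic curves: signed count and constructions.
arXiv:2402.03993, 2024.

\bibitem[BFS19]{BS}
E.~Bayer-Fluckiger and J.-P.~Serre.
Lines on cubic surfaces and Witt invariants.
arXiv:1909.05312, 2019.

\bibitem[Blo24]{Blo}
T.~Blomme.
On the double tangent of projective closed curves.
arXiv:2409.14727, 2024.

\bibitem[EL77]{EL}
D.~Eisenbud and H.~Levine.
An algebraic formula for the degree of a $C^\infty$ map germ.
\textit{Ann. of Math.}, 106:19--44, 1977.

\bibitem[FB62]{FB}
Fr.~Fabricius-Bjerre.
On the double tangents of plane closed curves.
\textit{Math. Scand.}, 11:113--116, 1962.

\bibitem[GHKS70]{GHKS}
W.-D.~Geyer, G.~Harder, M.~Knebusch and W.~Scharlau.
Ein Residuensatz f\"ur symmetrische Bilinearformen.
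\textit{Invent. Math.}, 11:319--328, 1970.

\bibitem[Khi77]{Khi}
G.~Khimshiashvili.
The local degree of a smooth mapping.
\textit{Soobshch. Akad. Nauk Gruzin. SSR}, 85:309--312, 1977.

\bibitem[Kle74]{Kleiman}
S.~Kleiman.
The transversality of a general translate.
\textit{Compositio Math.}, 28:287--297, 1974.

\bibitem[Kle76]{Klein}
F.~Klein.
Eine neue Relation zwischen den Singularit\"aten einer algebraischen Curve.
\textit{Math. Ann.}, 10:199--209, 1876.

\bibitem[KW19]{KW}
J.~Kass and K.~Wickelgren.
The class of Eisenbud-Khimshiashvili-Levine is the local $\mathbf{A}^1$-Brouwer degree.
\textit{Duke Math. J.}, 168:429--469, 2019.

\bibitem[Lev18]{Lev}
M.~Levine.
Toward an algebraic theory of Welschinger invariants.
arXiv:1808.02238, 2018.

\bibitem[LPLS24]{LPS}
M.~Levine, S.~Pepin Lehalleur and V.~Srinivas.
Euler characteristics of homogeneous and weighted-homogeneous hypersurfaces.
\textit{Adv. Math.}, 441, 2024.

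\bibitem[LV21]{LV}
H.~Larson and I.~Vogt.
An enriched count of the bitangents to a smooth plane quartic curve.
\textit{Res. Math. Sci.}, 8, 2021.

\bibitem[MH73]{MH}
J.~Milnor and D.~Husemoller.
\textit{Symmetric bilinear forms}.
Springer, 1973.

\bibitem[Mil70]{Mil}
J.~Milnor.
Algebraic $K$-theory and quadratic forms.
\textit{Invent. Math.}, 9:318--344, 1970.

\bibitem[MR70]{MR}
B.~Mazur and L.~Roberts.
Local Euler characteristics.
\textit{Invent. Math.}, 9:201--234, 1970.

\bibitem[PP22]{PP}
J.~Pajwani and A.~P\'al.
An arithmetic Yau-Zaslow formula.
Preprint, 2022.

\bibitem[Sch04]{Schuh}
F.~Schuh.
An equation of reality for real and imaginary plane curves with higher singularities.
\textit{Proc. Royal Acad. Amsterdam}, 6:764--773, 1904.

\bibitem[SS75]{SS}
G.~Scheja and U.~Storch.
\"Uber Spurfunktionen bei vollst\"andigen Durchschnitten.
\textit{J. Reine Angew. Math.}, 278/279:174--190, 1975.

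\bibitem[Vir88]{Viro}
O.~Viro.
Some integral calculus based on Euler characteristic.
In \textit{Topology and geometry, Rohlin Seminar}, Lecture Notes in Math. 1346, pages 127--138. Springer, 1988.

\bibitem[Wal96]{Wall96}
C.~T.~C.~Wall.
Duality of real projective plane curves: Klein's equation.
\textit{Topology}, 35:355--362, 1996.

\bibitem[Wal04]{Wall04}
C.~T.~C.~Wall.
\textit{Singular points of plane curves}.
Cambridge University Press, 2004.

\end{thebibliography}

\end{document}
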